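\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal A}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\m{\mathfrak{m}}

\begin{document}

\title{Measuring Horizons via Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gromov, a mean convex Riemannian $3$-cube of nonnegative scalar curvature cannot have only acute dihedral angles. We determine how obtuse the vertical edges must be when the top face has mean curvature at least $H_0>0$: their angle defect is at least $\frac{27}{16}H_0^2$ times the least area of a horizontal section. The extremal cubes are pieces of the Schwarzschild manifold between the horizon and the photon sphere. The same calculation bounds the area of a connected outermost horizon by $64\pi/(27H_0^2)$ whenever it is enclosed by a surface of mean curvature at least $H_0$. Together with a converse, this places a mean curvature invariant between the two sides of the Riemannian Penrose inequality.
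\end{abstract}

\maketitle

\section{Motivation and comparison theorems}

In \cite{Miao20}, Miao computed the mass of an asymptotically flat $3$-manifold from the mean curvature $H$ and the dihedral angle $\alpha$ of large coordinate cubes $Q_L$:
\be\label{eq-miao}
8\pi\,\m(g)=\lim_{L\to\infty}\left[-\int_{\p Q_L}H\,d\sigma+\int_{\mathrm{edges}}\Big(\alpha-\frac\pi2\Big)\,ds\right].
\ee
He also rewrote \eqref{eq-miao} as an integral of the Gauss-Bonnet angle defects of the plane sections of $Q_L$. In this way the positive mass theorem becomes an asymptotic form of Gromov's comparison theorem \cite{Gromov14}, which forbids a cube with scalar curvature $R\ge0$ and $H\ge0$ from having $\alpha<\frac\pi2$ everywhere. The rigidity statement that goes with Gromov's theorem singles out Euclidean space (see Li \cite{Li20}, and Wang and Xie \cite{WX26} for general polyhedra).

The positive mass theorem has a sharp quantitative form, the Riemannian Penrose inequality \cite{HI01,Bray01}, whose model is the Schwarzschild manifold. In view of \eqref{eq-miao}, one may ask whether the comparison theorem has such a form too. It should apply to a single finite cube, and it should not compare the metric with a reference metric. In this note we prove a theorem of this kind.

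A {\em prism} is a product $P=\Delta_0\times[0,1]$, where $\Delta_0$ is a convex plane polygon, with a Riemannian metric $g$ that extends smoothly to a neighborhood of $P$. It has a bottom $B=\Delta_0\times\{0\}$, a top $T=\Delta_0\times\{1\}$, sides, and vertical edges $e_1,\dots,e_k$. A {\em shell} is a compact Riemannian manifold $P$ diffeomorphic to a connected smooth domain in $\R^3$ with two boundary components $B$ and $T$. A shell has no sides or edges. Mean curvatures of $\p P$ refer to the outward normal, the Euclidean unit ball having $H=2$.

A set $E\subset P$ of finite perimeter is {\em admissible} if it contains a neighborhood of $B$ and misses a neighborhood of $T$. We write $\p E$ for its boundary relative to $P$, and $|\p E|$ for its perimeter in the interior of $P$. The least area of a section is
$$A=\inf\{\,|\p E| \ : \ E \text{ is admissible}\,\}>0 .$$

\vspace{.2cm}

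\noindent{\bf Comparison Theorem.}
{\it Let $(P,g)$ be a prism or a shell. Let $\Lambda\in\R$ and $H_0>0$ be constants with $\lambda_0:=\Lambda+\frac34H_0^2>0$. Suppose that
\begin{itemize}
\item $R\ge2\Lambda$;
\item $H\ge H_0$ on the top, and $H\ge0$ on the bottom and the sides;
\item the dihedral angle is at most $\frac\pi2$ along the edges of $T$ and $B$, and at most a constant $\alpha_i\in(0,\pi)$ along $e_i$.
\end{itemize}
Let $\omega=2\pi-\sum_i(\pi-\alpha_i)$ for a prism, and $\omega=4\pi$ for a shell. Then $\omega\ge\lambda_0A$ and
\be\label{eq-main}
\sqrt A\,\Big(\omega-\frac\Lambda3A\Big)\le\frac23\,\omega^{3/2}\lambda_0^{-1/2}.
\ee
In particular, if $\Lambda=0$, then
\be\label{eq-main-0}
\omega\ge\frac{27}{16}\,H_0^2\,A .
\ee
If equality holds in \eqref{eq-main}, then $P$ contains a relatively open set isometric to
\be\label{eq-model}
\Big(\Delta\times(r_0,3m),\ \ \frac{dr^2}{1-\frac{2m}r-\frac\Lambda3r^2}+r^2\gamma\Big),
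\ee
in which every slice $\Delta\times\{r\}$ separates $B$ from $T$. Here $3m=\lambda_0^{-1/2}$, and $r_0=\sqrt{A/\omega}$ is the horizon radius. For a prism, $(\Delta,\gamma)$ is a convex geodesic polygon in the unit sphere with angles $\alpha_i$. For a shell, it is the whole unit sphere.}

\vspace{.2cm}

The closure of \eqref{eq-model} satisfies all the hypotheses. Its sides are totally geodesic, its bottom is minimal, and its top has $\Lambda+\frac34H^2=(3m)^{-2}$. Since $\Delta$ has area $\omega$, both sides of \eqref{eq-main} equal $2m\,\omega^{3/2}$. Thus \eqref{eq-main} is sharp whenever a convex spherical polygon with angles $\alpha_i$ exists, and it is always sharp for shells.

For shells, \eqref{eq-main-0} is one half of a refinement of the Penrose inequality. Let $(M^3,g)$ be a complete, connected, asymptotically flat manifold with one end, with integrable $R\ge0$, and with $|g_{ij}-\delta_{ij}|+|x||\p g_{ij}|+|x|^2|\p\p g_{ij}|=O(|x|^{-1})$. Suppose $N=\p M$ is a connected closed minimal surface, and that $M$ contains no other closed immersed minimal surface. Define
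$$H_*=\sup_\Sigma\ \min_\Sigma H,$$
where $\Sigma$ runs over the smooth, connected, closed, embedded surfaces in the interior of $M$ that enclose $N$.

\vspace{.2cm}

\noindent{\bf Refined Penrose Inequality.}
{\it For $(M,g)$ as above,
\be\label{eq-penrose}
\sqrt{\frac{|N|}{16\pi}}\ \le\ \frac{2}{3\sqrt3\,H_*}\ \le\ \m(g).
\ee
Moreover, for every $0<h<2/(3\sqrt3\,\m(g))$, the horizon $N$ is enclosed by a stable sphere of constant mean curvature $h$.}

\vspace{.2cm}

Some comments on these statements and on earlier work follow.

\begin{remark}
Suppose $P$ is a cube satisfying the hypotheses with $\Lambda=0$ and all $\alpha_i=\alpha$. Then \eqref{eq-main-0} reads
$$\alpha-\frac\pi2\ge\frac{27}{64}H_0^2A,$$
and this is sharp for every $\alpha\in(\frac\pi2,\pi)$. Gromov's theorem corresponds to the limit $H_0\to0$. The usual argument with one stable surface of prescribed mean curvature \cite{Gromov23} gives only $\omega\ge\lambda_0A$, which is never an equality here.
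\end{remark}

\begin{remark}
Comparison theorems modeled on warped products were proved by Wang and Xie \cite{WX23} and by Chai and Wan \cite{ChaiWan}. They assume that the metric dominates the model and that the warping function is log-concave. We assume no domination, and the warping function of \eqref{eq-model} is strictly log-convex.
\end{remark}

\begin{remark}
For shells with $\Lambda>0$, letting $H_0\to0$ gives $A\le4\pi/\Lambda$, the bound of Bray, Brendle and Neves \cite{BBN}. Polyhedral $2$-systolic inequalities were proved by He and Li \cite{HeLi} and by Wang and Xie \cite{WX26}. These results need a positive lower bound of $R$. In \eqref{eq-main-0} the scale is set by the boundary, and the extremal metric is not a product.
\end{remark}

\begin{remark}
The localized Penrose inequalities of Miao \cite{Miao09}, Lu and Miao \cite{LuMiao}, and Miao, Wang and Xie \cite{MWX} need the outer boundary to be round, to embed isometrically in a Schwarzschild manifold, or to have positive Gauss curvature. The first inequality in \eqref{eq-penrose} uses neither its metric nor its genus.

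In the Schwarzschild manifold, $2/H_*=3\sqrt3\,m$ is the radius of the black hole shadow. So \eqref{eq-penrose} is an analogue, for initial data without symmetry, of the inequalities between horizon radius, shadow radius and mass that L\"u and Lyu \cite{LuLyu} proposed for static spherical spacetimes. Shiromizu, Tomikawa, Izumi and Yoshino \cite{STIY} gave a different mass inequality that is sharp at the photon sphere.
\end{remark}

\begin{remark}
The proof follows a Hawking-type mass along the minimizers of area minus $h$ times volume, as $h$ runs from $0$ to $H_0$. Several ideas are borrowed. Free boundary sections and the Gauss-Bonnet theorem are used as in \cite{Gromov14,Li20}. Nested minimizers of this functional go back to Barozzi, Gonzalez and Tamanini \cite{BGT}. Monotonicity of the Hawking mass was found by Bray \cite{Bray97} along isoperimetric surfaces, and was used by Ambrozio \cite{Ambrozio} along constant mean curvature foliations. The point here is that the top face keeps the minimizers inside $P$ until they reach the photon sphere of the model, and that their jumps have a favorable sign.

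Our results are three-dimensional, and their hypotheses remain pointwise. The second inequality in \eqref{eq-penrose} relies on \cite{HI01}, so \eqref{eq-penrose} strengthens the Penrose inequality for a connected horizon but is not a new proof of it.
\end{remark}

\section{Calculation on the sections of a prism}

We prove the Comparison Theorem for a prism. For a shell, omit all references to sides and edges, and use distance functions in Step 1. Standard facts on sets of finite perimeter can be found in \cite{Maggi}. For $0<h<H_0$, let
$$\A_h(E)=|\p E|-h\Vol(E),\qquad \lambda(h)=\Lambda+\frac34h^2 .$$
We will often use
\be\label{eq-submod}
\A_h(E\cup F)+\A_h(E\cap F)\le\A_h(E)+\A_h(F).
\ee

\step{Step 1. Barriers.}
Let $\eta$ be the outward unit normal of the sides, and $z$ the coordinate on $[0,1]$. Let $\rho_j\ge0$ be a defining function of the $j$-th side, with unit gradient along that side. All dihedral angles lie in $(0,\pi)$, so $\psi=\sum_je^{-c\rho_j}$ satisfies $\p_\eta\psi>0$ on the sides if $c$ is large.

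The angle condition gives $\p_\eta(1-z)\ge0$ along the edges of $T$, hence $\p_\eta(1-z)\ge-C(1-z)$ on the sides. For large $c'$, the function $\rho=(1-z)e^{c'\psi}$ therefore has $\p_\eta\rho\ge0$ on the sides. Near $T$, the unit field $X=-\nabla\rho/|\nabla\rho|$ satisfies $\la X,\eta\ra\le0$, and $\dv X=H\ge H_0$ on $T$. Thus $\dv X>h$ on $\{\rho\le\delta\}$ for some $\delta>0$.

If $E$ is admissible and $G=E\cap\{\rho<t\}$, the divergence theorem gives, for almost every $t<\delta$,
$$\A_h(E\setminus G)\le\A_h(E)-\int_G(\dv X-h).$$
The same construction at $B$ gives a unit field whose divergence exceeds $-h$ near $B$. Applied to $P\setminus E$, it shows that adding a thin collar of $B$ to $E$ lowers $\A_h$, unless $E$ already contains the collar.

Consequently $\A_h$ has a minimizer among admissible sets. Every minimizer contains a collar of $B$ and misses a collar of $T$. The collars can be chosen uniformly for $h$ in a compact subinterval of $(0,H_0)$.

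\step{Step 2. Regularity.}
Let $E$ be a minimizer. Since $P$ is a Lipschitz domain, the usual volume and perimeter density estimates hold at all points of $\p E$, including points on edges, locally uniformly in $h$. We take $E$ to be closed. If minimizers converge in $L^1$, then they and their boundaries converge in Hausdorff distance.

Away from the vertical edges, $\p E$ is a smooth embedded surface of constant mean curvature $h$ that meets the sides orthogonally. In the interior this is classical. Near a side, reflect $E$ in Fermi coordinates. The doubled metric is Lipschitz, and the doubled set is an almost minimizer of perimeter, so its boundary is $C^{1,\theta}$ for some $\theta>0$ by \cite{Tamanini}. Orthogonality follows from symmetry, and smoothness from Schauder estimates. By the same theory, convergence of the boundaries of minimizers is smooth, with multiplicity one, away from the edges.

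Now let $p\in\p E\cap e_i$, and let $\alpha(p)$ be the dihedral angle at $p$. Choose affine coordinates $x$ centered at $p$ with $g(p)$ Euclidean. Near $p$, the prism is a wedge $W\times\R$, where $W$ is a plane sector of angle $\alpha(p)<\pi$. The wedge is a cone, so the monotonicity formula applies at $p$. Every blow-up of $E$ is therefore a nontrivial perimeter minimizing cone in $W\times\R$. This cone is smooth off the edge. Its link consists of disjoint great circle arcs in a lune of angle $\alpha(p)$, which meet the sides of the lune orthogonally.

Such an arc is either the equator or a meridian joining the two poles. Suppose a meridian occurs. Then the equator does not, and the cone is $C\times\R$, where $C$ is minimizing in $W$ and is bounded by finitely many rays. Some side of $W$ makes an angle less than $\frac\pi2$ with the ray nearest to it. Replacing an initial segment of this ray by a perpendicular to that side shortens the boundary of $C$, which is a contradiction.

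So the boundary of every blow-up is the sector $W\times\{0\}$. It follows that $p$ is isolated in $\p E\cap e_i$. It also follows that, for small $\varrho$, the set $\p E\cap\{|x|=\varrho\}$ is a single arc, which after rescaling is $C^2$-close to a circular arc of angle $\alpha(p)$. We call $p$ a {\em corner}. Thus $\p E$ is a compact topological surface with boundary, smooth except at finitely many corners.

\step{Step 3. A nested family of connected sections.}
By \eqref{eq-submod}, the union of two minimizers is a minimizer. Hence there is a largest minimizer $E_h$. If $h<s$, then
$$\A_h(E_h\cap E_s)+\A_s(E_h\cup E_s)\le\A_h(E_h)+\A_s(E_s)-(s-h)\Vol(E_h\setminus E_s),$$
so $E_h\subset E_s$. The set $\bigcap_{s>h}E_s$ minimizes $\A_h$, so $E_s\to E_h$ as $s\downarrow h$.

Let $\Omega_h$ be the component of $E_h$ containing $B$, and put
$$\Sigma_h=\p\Omega_h,\qquad a(h)=|\Sigma_h| .$$
The set $P\setminus\Omega_h$ is connected, since adding to $E_h$ a component of it that misses $T$ would lower $\A_h$. If $\Sigma_h$ were disconnected, some loop would cross one of its components exactly once. This is impossible in a ball, and impossible for a closed surface in $\R^3$. So $\Sigma_h$ is connected.

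Each $e_i$ joins $B$ to $T$, so $\Sigma_h$ has a corner on each $e_i$. In particular $\chi(\Sigma_h)\le1$, while for a shell $\chi(\Sigma_h)\le2$. In both cases,
\be\label{eq-omega-h}
\omega_h:=2\pi\chi(\Sigma_h)-\sum_{\text{corners }p}\big(\pi-\alpha(p)\big)\le\omega .
\ee

For $h<s$, every component of $E_h$ either lies in $\Omega_s$ or is disjoint from it. Let $I$ be the union of those in $\Omega_s$, other than $\Omega_h$. Comparing $E_h$ with $E_h\cup\Omega_s$ gives
\be\label{eq-growth}
a(s)-a(h)\ge|\p I|+h\Vol(\Omega_s\setminus E_h).
\ee
Thus $a$ is nondecreasing. For every admissible $E$ we have $A\le a(h)\le|\p E|+h\Vol(P)$. So $a$ is bounded, and
\be\label{eq-limit-0}
\lim_{h\downarrow0}a(h)=A .
\ee
Let $\mathcal G\subset(0,H_0)$ be the set, of full measure, on which $a$ is differentiable.

\step{Step 4. The angle defect of a section.}
Fix $h\in\mathcal G$. Let $\Sigma'$ be $\Sigma_h$ with its corners removed. Let $\nu$ be its unit normal pointing out of $\Omega_h$, $b$ its second fundamental form, $b^\circ$ the traceless part of $b$, and $K$ its Gauss curvature. Let $\kappa$ be the geodesic curvature of $\p\Sigma'$, and $\II$ the second fundamental form of the sides.

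Extend $\nu$ to a vector field tangent to the sides. Fix a compact subset of $\Sigma'$. For $s>h$ close to $h$, the surface $\p E_s$ is near this subset the graph of a function $w_s\ge0$ along the flow of that field, and $w_s\to0$ smoothly as $s\downarrow h$. The region under the graph lies in $\Omega_s\setminus E_h$. By \eqref{eq-growth}, the integral of $w_s/(s-h)$ over the subset is at most $a'(h)/h+o(1)$.

Subtracting the equations of the two surfaces, we see that $w_s$ solves a linear elliptic equation with right side $s-h$ and a homogeneous oblique boundary condition. The coefficients converge smoothly to those of the linearized problem. By local elliptic estimates, along a subsequence $w_s/(s-h)$ converges smoothly on compact subsets of $\Sigma'$ to a function $\varphi\ge0$ with
\be\label{eq-phi}
-\Delta\varphi-\big(|b|^2+\Ric(\nu,\nu)\big)\varphi=1,\qquad
\p_\eta\varphi=\II(\nu,\nu)\,\varphi,
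\ee
and
\be\label{eq-phi-int}
\int_{\Sigma'}\varphi\le\frac{a'(h)}h .
\ee
The maximum principle and Hopf's lemma give $\varphi>0$.

The Gauss equation and the orthogonality at the sides give
$$|b|^2+\Ric(\nu,\nu)=\frac R2-K+\frac34h^2+\frac12|b^\circ|^2,\qquad \II(\nu,\nu)=H-\kappa,$$
where $H$ is the mean curvature of the side. Let $\zeta$ be a Lipschitz function vanishing near the corners. Multiplying \eqref{eq-phi} by $\zeta^2/\varphi$ and integrating by parts, we obtain
\be\label{eq-zeta}
\begin{split}
&\int_{\Sigma'}\Big[\frac{\zeta^2}\varphi+|\nabla\zeta-\zeta\nabla\log\varphi|^2+\Big(\frac R2+\frac34h^2+\frac12|b^\circ|^2\Big)\zeta^2\Big]+\int_{\p\Sigma'}H\zeta^2\\
&\qquad=\int_{\Sigma'}|\nabla\zeta|^2+\int_{\Sigma'}K\zeta^2+\int_{\p\Sigma'}\kappa\,\zeta^2 .
\end{split}
\ee

Near each corner, take $\zeta=0$ for $|x|\le\epsilon^2$ and $\zeta=1$ for $|x|\ge\epsilon$, with $\zeta$ affine in $\log|x|$ in between. Put $\zeta=1$ elsewhere. Quadratic area growth gives $\int|\nabla\zeta|^2=O(|\log\epsilon|^{-1})$.

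Let $G(\varrho)$ denote $\int K+\int\kappa$, taken over the parts of $\Sigma'$ and $\p\Sigma'$ outside the balls $\{|x|<\varrho\}$ at the corners. The sum of the last two terms in \eqref{eq-zeta} is an average of $G(\varrho)$ over $\epsilon^2\le\varrho\le\epsilon$. By Step 2, removing the ball at $p$ creates two turning angles tending to $\frac\pi2$, and an arc whose total geodesic curvature tends to $-\alpha(p)$. The Gauss-Bonnet theorem thus gives $G(\varrho)\to\omega_h$ as $\varrho\to0$.

Letting $\epsilon\to0$ and using Fatou's lemma, we arrive at
\be\label{eq-defect}
\int_{\Sigma'}\frac1\varphi+D(h)\le\omega-\lambda(h)\,a(h),
\ee
where
$$D(h)=\omega-\omega_h+\int_{\Sigma'}\Big(|\nabla\log\varphi|^2+\frac R2-\Lambda+\frac12|b^\circ|^2\Big)+\int_{\p\Sigma'}H\ \ge\ 0 .$$
The Cauchy-Schwarz inequality gives $a^2\le\int\varphi\int\varphi^{-1}$. By \eqref{eq-phi-int} and \eqref{eq-defect}, for every $h\in\mathcal G$,
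\be\label{eq-ode}
\omega-\lambda a>0\qquad\text{and}\qquad h\,a^2\le a'\,(\omega-\lambda a-D).
\ee

\step{Step 5. Monotonicity.}
Define
$$\mu(h,\sigma)=\sqrt\sigma\,\Big(\omega-\frac{\lambda(h)}3\sigma\Big),\qquad f(h)=\mu(h,a(h)).$$
On the slices of \eqref{eq-model}, this quantity equals $2m\,\omega^{3/2}$. We have
$$\p_\sigma\mu=\frac{\omega-\lambda(h)\sigma}{2\sqrt\sigma},\qquad\p_h\mu=-\frac12h\,\sigma^{3/2}.$$
So \eqref{eq-ode} shows that, on $\mathcal G$,
\be\label{eq-fprime}
f'=\frac{(\omega-\lambda a)\,a'-h\,a^2}{2\sqrt a}\ge\frac{a'D}{2\sqrt a}\ge0 .
\ee

The sections may jump, so we must also control the singular part of $df$. Let $h<s$ be in $\mathcal G$. The affine function $\sigma\mapsto\omega-\lambda(h)\sigma$ is positive at $a(h)$ by \eqref{eq-ode}. It is also positive at $a(s)$, because $\lambda(h)<\lambda(s)$. Hence $\mu(h,a(s))\ge\mu(h,a(h))$. As $a$ is bounded, it follows that $f(s)\ge f(h)-C(s-h)$.

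Thus $f(h)+Ch$ is nondecreasing on $\mathcal G$. The increment of a nondecreasing function is at least the integral of its derivative. By \eqref{eq-fprime}, $f$ itself is nondecreasing on $\mathcal G$.

Let $a_1=\lim_{h\uparrow H_0}a(h)$. By \eqref{eq-ode}, $\omega\ge\lambda_0a_1\ge\lambda_0A>0$. Using \eqref{eq-limit-0}, we conclude that
\be\label{eq-chain}
\mu(0,A)\le f(h)\le\mu(H_0,a_1)\le\max_{\sigma>0}\mu(H_0,\sigma)=\frac23\,\omega^{3/2}\lambda_0^{-1/2}
\ee
for $h\in\mathcal G$. This proves \eqref{eq-main}, and \eqref{eq-main-0} is the case $\Lambda=0$.

\step{Step 6. The case of equality.}
Suppose equality holds in \eqref{eq-main}, and let $3m=\lambda_0^{-1/2}$. By \eqref{eq-chain}, $f=2m\,\omega^{3/2}$ on $\mathcal G$. So $a(h)=\omega\,r(h)^2$ on $\mathcal G$, where $r(h)$ is the unique positive solution of
\be\label{eq-r}
r\Big(1-\frac{\lambda(h)}3r^2\Big)=2m,\qquad\lambda(h)\,r^2<1 .
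\ee
The function $r$ is smooth on $[0,H_0)$ and increases from $r_0$ to $3m$. Since $a$ is monotone, $a=\omega r^2$ everywhere, and $\mathcal G=(0,H_0)$.

Now \eqref{eq-fprime} gives $D(h)=0$ for every $h$. So $\Sigma_h$ is umbilic, and $R=2\Lambda$ along it. It is a disk with exactly one corner, of angle $\alpha_i$, on each $e_i$; for a shell it is a sphere. The function $\varphi$ is constant, and \eqref{eq-phi-int} and \eqref{eq-defect} force
$$\varphi=\varphi(h):=\frac{a}{\omega-\lambda a}=\frac{a'}{h\,a}.$$
Then \eqref{eq-phi} gives $K=r^{-2}$ and $\II(\nu,\nu)=0$. As $H=0$ along $\p\Sigma'$, also $\kappa=0$. The limit $\varphi$ does not depend on the subsequence, so the family $\Sigma_s$ has right derivative $\varphi(h)\nu$ at $s=h$, away from the corners.

We next check that the family is continuous. A component $I_0\ne\Omega_h$ of $E_h$ satisfies $|\p I_0|\le h\Vol(I_0)$, since otherwise it could be discarded. The isoperimetric inequality then bounds $|\p I_0|$ from below, locally uniformly in $h$. As $a$ is continuous, \eqref{eq-growth} shows that $I=\emptyset$ for nearby parameters, and that $\Omega_h$ is continuous in $L^1$. When $s$ tends to $h$ from either side, $E_s$ therefore tends to a minimizer of $\A_h$ having $\Omega_h$ as a component. By Step 2, $\Sigma_s\to\Sigma_h$ in Hausdorff distance, and smoothly away from the edges.

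A continuous function with a continuous right derivative is $C^1$. Applying this to local graph functions, we find that off the edges the sections form a foliation with normal speed $\varphi(h)$. By continuity, they fill the whole region between any two of them. Define a function $t$, constant on each section, by $dt=\varphi(h)\,dh$. Off the edges,
\be\label{eq-t}
\nabla t=\nu,\qquad\nabla^2t=\frac h2\,(g-dt^2),\qquad
\frac{dr}{dt}=\frac{hr}2=\Big(1-\frac{2m}r-\frac\Lambda3r^2\Big)^{1/2},
\ee
where the last equality is \eqref{eq-r}.

Since $|\nabla t|=1$, the distance between two sections is at least the difference of their $t$-values. So the sections are disjoint at the corners too, and their union $U$ is relatively open in $P$. By \eqref{eq-t} and its derivatives, $t$ extends smoothly to the edges in $U$. Its gradient is tangent to the sides, hence to the edges. The flow of $\nabla t$ identifies $U$ with a product, on which \eqref{eq-t} gives $g=dt^2+r^2\gamma$.

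For a prism, $\gamma$ is a metric of curvature one on a disk with geodesic sides and angles $\alpha_i<\pi$, so this disk is a convex spherical polygon. For a shell, $\gamma$ is the unit round metric. This is \eqref{eq-model}, and the Comparison Theorem is proved.

\section{Relation to the Penrose inequality in \cite{HI01}}

Let $(M,g)$ and $N$ be as in the Refined Penrose Inequality, and write $\m=\m(g)$. In this section, a set in $M$ is {\em admissible} if it is bounded, has finite perimeter, and contains a neighborhood of $N$. We use two results of Huisken and Ilmanen.
\begin{itemize}
\item[(I)] $M$ is diffeomorphic to $\R^3$ minus an open ball, and $N$ has least area among the surfaces enclosing it \cite[Lemma 4.1]{HI01}.
\item[(II)] Let $F$ be admissible, with $|\p F|\le|\p G|$ for all bounded $G\supset F$. If $\p F$ is a connected $C^1$ surface with square integrable second fundamental form, then
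$$\m\ge\sqrt{\frac{|\p F|}{16\pi}}\Big(1-\frac1{16\pi}\int_{\p F}H^2\,d\sigma\Big).$$
Also $|N|\le16\pi\m^2$ \cite[Sections 5--8]{HI01}.
\end{itemize}

Suppose a connected surface $\Sigma$ encloses $N$ and has $\min_\Sigma H=H_0>0$. By (I), the region between $N$ and $\Sigma$ is a shell with $A=|N|$. So \eqref{eq-main-0} gives
$$|N|\le\frac{64\pi}{27H_0^2}.$$
Taking the supremum over $\Sigma$ proves the first inequality in \eqref{eq-penrose}.

For the second, fix $0<h<2/(3\sqrt3\,\m)$ and put $A_0=16\pi/(3h^2)$. We will enlarge $N$ through surfaces of mean curvature at most $h$. Fact (II) will keep their areas away from $A_0$, so the process must stop at a surface with $H=h$.

By (II), $|N|<A_0$. Let $F_0$ be a collar of $N$, so thin that $|\p F_0|<A_0$ and the parallel surfaces in $F_0$ have mean curvature less than $h$. Consider the following conditions on an admissible set $F\supset F_0$:
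\begin{itemize}
\item[(a)] $|\p F|\le|\p G|$ for all bounded $G\supset F$;
\item[(b)] $\A_h(F)\le\A_h(G)$ for all admissible $G\subset F$;
\item[(c)] $|\p F|\le A_0$.
\end{itemize}
The collar $F_0$ satisfies (c), and it satisfies (b) by the divergence theorem. By \eqref{eq-submod}, condition (b) implies
\be\label{eq-union}
\A_h(G\cup F)\le\A_h(G)\qquad\text{for every admissible }G .
\ee

If $F$ satisfies (a) and (b), then $|\p F|\le|\p G|+h\Vol(F\setminus G)$ for every admissible $G$. So $\p F$ is a $C^1$ surface obeying uniform density estimates. Its weak mean curvature satisfies $0\le H\le h$, hence $\p F$ is of class $W^{2,q}$ for every finite $q$. We take $F$ to be closed. It has finitely many components, at positive distance from one another.

Let $\mathcal C$ be the class of connected admissible sets $F\supset F_0$ satisfying (a), (b) and (c). If $F\in\mathcal C$, then $M\setminus F$ is connected by (a), so $\p F$ is connected by (I). Fact (II) then gives
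$$\sqrt{\frac{|\p F|}{16\pi}}\Big(1-\frac{h^2|\p F|}{16\pi}\Big)\le\m .$$
The left side is continuous in $|\p F|$, and at $|\p F|=A_0$ it equals $2/(3\sqrt3\,h)>\m$. So there is a constant $A_1<A_0$ such that
\be\label{eq-gap}
|\p F|\le A_1\qquad\text{for all }F\in\mathcal C .
\ee
The density estimates bound the diameter of $\p F$. As $\p F$ encloses $N$, all members of $\mathcal C$ lie in one compact set.

Any admissible $F\supset F_0$ satisfying (b) and (c) gives rise to a member $F^\sharp$ of $\mathcal C$, as follows. Let $F'$ have least perimeter among the bounded sets containing $F$. It exists because the end is foliated by mean convex spheres, and it satisfies (a) and (c). For admissible $G\subset F'$, we have
$$\A_h(G)\ge\A_h(G\cup F)\ge\A_h(F'),$$
by \eqref{eq-union} and the choice of $F'$. So $F'$ satisfies (b). Let $F^\sharp$ be the component of $F'$ containing $F_0$. It inherits (c), and it inherits (a) and (b) by adjoining the other components of $F'$ to any competitor.

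We now find a maximal element of $\mathcal C$. Put $F_1=F_0^\sharp$. Choose $F_{j+1}\in\mathcal C$ containing $F_j$, with volume within $1/j$ of the supremum over all such choices. The union $F_\infty$ of the $F_j$ satisfies (c) by lower semicontinuity. It satisfies (b) because, for admissible $G\subset F_\infty$,
$$\A_h(G)\ge\liminf_{j\to\infty}\A_h(G\cup F_j)\ge\A_h(F_\infty).$$
Then $F=F_\infty^\sharp$ contains every $F_j$, and no member of $\mathcal C$ properly contains $F$.

Let $V_\delta$ be the $\delta$-neighborhood of $F$, and let $G_\delta$ minimize $\A_h$ among the sets $G$ with $F\subset G\subset V_\delta$. By \eqref{eq-union}, $G_\delta$ satisfies (b). By \eqref{eq-gap}, for small $\delta$,
$$|\p G_\delta|\le A_1+h\Vol(V_\delta\setminus F)\le A_0 .$$
So $G_\delta^\sharp\in\mathcal C$. It contains $F$, hence equals $F$. Thus $G_\delta\setminus F$ lies at positive distance from $F$.

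It follows that $\A_h(F)\le\A_h(G)$ whenever $F\subset G\subset V_{\delta'}$, for some $\delta'>0$. By \eqref{eq-union}, the same inequality holds for all admissible $G\subset V_{\delta'}$. Hence $\p F$ is a smooth, connected, stable surface of constant mean curvature $h$ enclosing $N$. The stability inequality with a constant test function gives $2\pi\chi(\p F)\ge\frac34h^2|\p F|$, so $\p F$ is a sphere. In particular $H_*\ge h$. Letting $h\uparrow2/(3\sqrt3\,\m)$ completes the proof of \eqref{eq-penrose}.

Finally, we compare the three terms of \eqref{eq-penrose} for a rotationally symmetric metric
$$g=\Big(1-\frac{2m(r)}r\Big)^{-1}dr^2+r^2\gamma,\qquad r\ge2m_0 .$$
Here $m(r)$ is nondecreasing from $m_0=\sqrt{|N|/16\pi}$ to $\m$, and $2m(r)<r$ for $r>2m_0$. At a point where $r$ is least, an enclosing surface has mean curvature at most that of the coordinate sphere. Therefore
$$H_*=\max_r\ \frac2r\Big(1-\frac{2m(r)}r\Big)^{1/2}.$$
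For the Schwarzschild manifold, both inequalities in \eqref{eq-penrose} are equalities. The first is strict if $m(3m_0)>m_0$, and the second is strict if $m(3\m)<\m$. So in general the middle term of \eqref{eq-penrose} differs from both sides of the Penrose inequality.

\begin{thebibliography}{99}

\bibitem{Ambrozio} L. Ambrozio, {\it On perturbations of the Schwarzschild anti-de Sitter spaces of positive mass}, Comm. Math. Phys. {\bf 337} (2015).

\bibitem{BGT} E. Barozzi, E. Gonzalez and I. Tamanini, {\it The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. {\bf 99} (1987).

\bibitem{Bray97} H. Bray, {\it The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, thesis, Stanford University, 1997, arXiv:0902.3241.

\bibitem{Bray01} H. Bray, {\it Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. {\bf 59} (2001).

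\bibitem{BBN} H. Bray, S. Brendle and A. Neves, {\it Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. {\bf 18} (2010).

\bibitem{ChaiWan} X. Chai and X. Wan, {\it Scalar curvature rigidity of domains in a warped product}, arXiv:2407.10212.

\bibitem{Gromov14} M. Gromov, {\it Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. {\bf 12} (2014).

\bibitem{Gromov23} M. Gromov, {\it Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

\bibitem{HeLi} S. He and C. Li, {\it Capillary prisms, Coxeter gluing, and the $\pi_2$-systole of $3$-manifolds with positive scalar curvature}, arXiv:2607.12305.

\bibitem{HI01} G. Huisken and T. Ilmanen, {\it The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. {\bf 59} (2001).

\bibitem{Li20} C. Li, {\it A polyhedron comparison theorem for $3$-manifolds with positive scalar curvature}, Invent. Math. {\bf 219} (2020).

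\bibitem{LuMiao} S. Lu and P. Miao, {\it Minimal hypersurfaces and boundary behavior of compact manifolds with nonnegative scalar curvature}, arXiv:1703.08164.

\bibitem{LuLyu} H. L\"u and H.-D. Lyu, {\it On the size of a black hole: the Schwarzschild is the biggest}, arXiv:1911.02019.

\bibitem{Maggi} F. Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Miao09} P. Miao, {\it On a localized Riemannian Penrose inequality}, Comm. Math. Phys. {\bf 292} (2009).

\bibitem{Miao20} P. Miao, {\it Measuring mass via coordinate cubes}, Comm. Math. Phys. {\bf 379} (2020).

\bibitem{MWX} P. Miao, Y. Wang and N. Xie, {\it On Hawking mass and Bartnik mass of CMC surfaces}, arXiv:1809.04056.

\bibitem{STIY} T. Shiromizu, Y. Tomikawa, K. Izumi and H. Yoshino, {\it Area bound for a surface in a strong gravity region}, arXiv:1701.00564.

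\bibitem{Tamanini} I. Tamanini, {\it Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. {\bf 334} (1982).

\bibitem{WX23} J. Wang and Z. Xie, {\it Dihedral rigidity for submanifolds of warped product manifolds}, arXiv:2303.13492.

\bibitem{WX26} J. Wang and Z. Xie, {\it Dihedral rigidity and $2$-systolic inequality without spin}, arXiv:2612.29971.

\end{thebibliography}

\end{document}
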